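\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gens}{\mathcal S}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Contraction by counting curvature]{Contraction in graphical small cancellation groups by counting curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local-to-global theorem of Arzhantseva, Cashen, Gruber, and Hume: a geodesic in the Cayley graph of a graphical $Gr'(1/6)$ small cancellation group is contracting exactly when its intersections with the embedded components of the defining graph are uniformly contracting. The original proof classifies the diagrams of geodesic quadrangles. We use only that all but ten faces of such a diagram are flat.

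The quantitative part of the theorem comes out with an absolute constant. An example shows that one clause of the original statement needs a regularity assumption, which holds for strong, semi-strong, and sublinear contraction.
\end{abstract}

\maketitle

\section{Introduction}

Gromov's graphical small cancellation theory \cite{Gro} builds a group around a given labelled graph. Under the $Gr'(1/6)$ condition, the components of the graph reappear as convex subgraphs of the Cayley graph \cite{Oll,Gru,GS}. Arzhantseva, Cashen, Gruber, and Hume \cite{ACGH} proved that these subgraphs decide to what extent a geodesic behaves like one in a hyperbolic space. Their theorem has since been applied to generalized loxodromic elements \cite{AH} and to Morse boundaries \cite{Zbi,HSZ}, and Han \cite{Han} adapted its proof to study relative hyperbolicity.

That proof, the only one we know of, starts from Strebel's classification of geodesic triangles \cite{Str}. It then develops a calculus of reductions for diagrams, sorts the special quadrangles into six sporadic shapes and six infinite families, and follows the resulting cases through a sequence of projection estimates.

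The purpose of this paper is to prove the theorem without classifying bigons, triangles, or quadrangles. We quote only two facts, both of which the original proof also quotes: embedded components are convex, and van Kampen diagrams can be chosen so that their interior arcs are pieces.

\subsection{Contracting subspaces}
Let $Y$ be a connected subgraph of a connected graph $X$. For a point $x\in X$, not necessarily a vertex, let $\pi(x)$ be the set of points of $Y$ closest to $x$.

\begin{definition}[\cite{ACGH17,ACGH}]
Let $\rho_1$ and $\rho_2$ be non-decreasing functions on $[0,\infty)$ such that $\rho_1$ is unbounded, $\rho_1(r)\le r$, $\rho_2\ge0$, and $\rho_2(r)/\rho_1(r)\to0$ as $r\to\infty$. Then $Y$ is \emph{$(\rho_1,\rho_2)$--contracting} if, for all $x,y\in X$,
\[d(x,y)\le\rho_1(d(x,Y))\quad\Longrightarrow\quad\diam\bigl(\pi(x)\cup\pi(y)\bigr)\le\rho_2(d(x,Y)).\]
The contraction is \emph{sublinear} if $\rho_1(r)=r$, \emph{strong} if in addition $\rho_2$ is constant, and \emph{semi-strong} if $\rho_1(r)=r/2$ and $\rho_2$ is constant.
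\end{definition}

In \cite{ACGH} the function $\rho_2$ is only eventually non-negative. Replacing it by $\max\{\rho_2,0\}$ changes nothing below.

\subsection{Local-to-global theorem}
Let $\Gamma$ be a $Gr'(1/6)$--labelled graph and let $X$ be the Cayley graph of the group it defines. A geodesic $\alpha$ in $X$ is \emph{locally $(\rho_1,\rho_2)$--contracting} if $\alpha\cap\Theta$ is $(\rho_1,\rho_2)$--contracting in $\Theta$ for every embedded component $\Theta$ of $\Gamma$ that meets $\alpha$.

\begin{theorem*}[Theorem~\ref{thm:main}; cf.\ {\cite[Theorem~4.1]{ACGH}}]
A geodesic in $X$ is $(\rho_1',\rho_2')$--contracting for some $\rho_1',\rho_2'$ if and only if it is locally $(\rho_1,\rho_2)$--contracting for some $\rho_1,\rho_2$. The functions $\rho_1',\rho_2'$ can be chosen to depend only on $\rho_1,\rho_2$.

If $\rho_1(r)\ge r/2$, one can take for $\rho_1'$ the largest $1$--Lipschitz function below $\rho_1$, and $\rho_2'(r)=C\rho_2(4r)$ with $C$ an absolute constant.
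\end{theorem*}

In particular $\rho_2'\asymp\rho_2$ in the last clause. This clause differs from the one in \cite{ACGH}, which asserts $\rho_1'=\rho_1$ and $\rho_2'\asymp\rho_2$ for every $\rho_1\ge r/2$. We obtain that assertion whenever $\rho_1$ is $1$--Lipschitz, which includes all three named kinds of contraction. We also obtain it whenever $\rho_1(r)\le\lambda r$ for some $\lambda<1$ (Remark~\ref{rem:lambda}). For arbitrary $\rho_1$ the assertion is false (Example~\ref{ex:comb}).

\subsection{The idea of the proof of the local-to-global theorem}
Join $x$ and $y$ to each other and to closest points $x'$ and $y'$ of $\alpha$, and fill the resulting quadrangle with a diagram. By Euler's formula, all but ten of its faces are flat, and the ten exceptional faces have boundedly many arcs.

Local contraction forces the flat faces along $\alpha$ to be small. Now walk from $x'$ to $y'$, following $\alpha$ but passing over the top of these small faces. Away from $x'$ and $y'$, the walk cannot run along any other flat face. Such a face would have to be small as well, and would bring the rest of the quadrangle too close to $\alpha$. So the walk runs along exceptional faces, and it consists of boundedly many short arcs. We never need to know how the faces fit together.

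Several ingredients are not new. The curvature count is classical \cite{LS,Str}. Lemma~\ref{lem:agree} is \cite[Lemma~4.7]{ACGH}; we keep the auxiliary face from its proof but do without Strebel's classification. Lemma~\ref{lem:piece} is a variant of \cite[Lemma~4.11]{ACGH} and rests on the same estimate. The observation that a face with few arcs along $\alpha$ is small is also central in \cite{ACGH}. The new part is the walk in Proposition~\ref{prop:main}, which replaces the classification of quadrangles and the case analysis built on it. We do not recover the classification itself.

\section{Preliminaries}

We write $|p|$ for the length of a path or cycle, and $[u,v]$ for a geodesic from $u$ to $v$. For non-decreasing functions, $f\asymp g$ means that for some $K>0$ we have $f(r)\le Kg(Kr+K)+K$, and the same with $f$ and $g$ exchanged.

\subsection{Graphical small cancellation}
Let $\Gamma$ be a directed graph whose edges are labelled by a set $\gens$. Neither needs to be finite. The group $G(\Gamma)$ has generators $\gens$, and its relators are the words read on simple cycles of $\Gamma$. Put $X:=\Cay(G(\Gamma),\gens)$.

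A \emph{piece} is a labelled path with two label-preserving maps to $\Gamma$ that do not differ by a label-preserving automorphism of $\Gamma$. Throughout, $\Gamma$ is \emph{$Gr'(1/6)$--labelled}. This means that no two edges with the same label have the same initial vertex or the same terminal vertex, and that
\[|p|<|c|/6\quad\text{whenever a piece $p$ is a subpath of a simple cycle $c$ of $\Gamma$.}\]
Subpaths of pieces are pieces. We allow them to end in the interior of an edge, which does not affect the inequality.

\begin{lemma}[{\cite[Lemma~2.15]{GS}}]\label{lem:convex}
Every label-preserving map from a component of $\Gamma$ to $X$ is an isometric embedding with convex image.
\end{lemma}

The images are the \emph{embedded components}. Such a map is determined by the image of one vertex, which can be chosen freely. Hence a path lying in two different embedded components is a piece: if its two lifts to $\Gamma$ differed by an automorphism, the two embeddings would have the same image.

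An \emph{arc} of a van Kampen diagram is a maximal path whose inner vertices have valence two. It is \emph{exterior} if it lies in the boundary of the diagram, and \emph{interior} otherwise.

\begin{lemma}[{\cite[Lemma~2.13]{Gru}; see also \cite[Section~2.3]{GS}}]\label{lem:vk}
Every word representing the identity of $G(\Gamma)$ is the boundary word of a van Kampen diagram whose faces are labelled by simple cycles of $\Gamma$ and whose interior arcs are pieces.
\end{lemma}

From now on, \emph{diagram} means a van Kampen diagram with these two properties that is homeomorphic to a disc. Every simple cycle in $X$ bounds a diagram, and every subdisc of a diagram is a diagram. The $1$--skeleton of a diagram maps to $X$, and the boundary of each face maps injectively onto a simple cycle in an embedded component. We give a path in a diagram and its image the same name. Distances are always measured in $X$.

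\subsection{Contraction terminology}
Fix a geodesic edge path $\alpha$ in $X$, finite or infinite, and let $\pi$ be closest point projection to $\alpha$. Put
\[h(u):=d(u,\alpha),\qquad d_\alpha(u,v):=\diam\bigl(\pi(u)\cup\pi(v)\bigr).\]
We call $h(u)$ the \emph{height} of $u$. The function $h$ is $1$--Lipschitz, and $d_\alpha$ satisfies the triangle inequality. If $u'\in\pi(u)$ and $z\in[u,u']$, then $u'\in\pi(z)\subset\pi(u)$.

\section{Curvature of quadrangles}

\subsection{The curvature formula}
Consider a disc divided into at least two faces, each bounded by a simple cycle. If a face $\Pi$ has $i(\Pi)$ interior and $e(\Pi)$ exterior arcs, its \emph{curvature} is
\[\kappa(\Pi):=6-i(\Pi)-2e(\Pi).\]
Let $N_0$, $N_1$, $N_2$ be the numbers of vertices of valence at least three, of arcs, and of faces. Then $N_0-N_1+N_2=1$ and $3N_0\le2N_1$, so
\begin{equation}\label{eq:euler}
\sum_\Pi\kappa(\Pi)=6N_2-2N_1=6+4N_1-6N_0\ge6.
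\end{equation}

Around a face, each exterior arc is followed by an interior one, so $i(\Pi)\ge e(\Pi)$. Suppose that $\partial\Pi$ is labelled by a simple cycle of $\Gamma$ and that its interior arcs are pieces. Then $e(\Pi)=0$ forces $i(\Pi)\ge7$, and we have the following.
\begin{itemize}
\item If $\kappa(\Pi)>0$, then $e(\Pi)=1$ and $\kappa(\Pi)=4-i(\Pi)\le3$. We call $\Pi$ a \emph{shell}. Its exterior arc is longer than $|\partial\Pi|/2$, so it is not geodesic.
\item If $\kappa(\Pi)=0$, then $\Pi$ has one exterior and four interior arcs, or two of each kind in alternation. We call $\Pi$ \emph{flat}.
\end{itemize}

\begin{lemma}\label{lem:size}
Every face $\Pi$ of a diagram $D$ satisfies $|\partial\Pi|\le|\partial D|$.
\end{lemma}

\begin{proof}
If $D\ne\Pi$, then \eqref{eq:euler} provides two shells, one of which is not $\Pi$. Deleting this shell and its exterior arc shortens the boundary and leaves a union of discs meeting at cut points. One of these discs contains $\Pi$. Induct on the number of faces.
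\end{proof}

\subsection{Ordinary and exceptional faces}
Let $D$ be a diagram with at least two faces whose boundary is a concatenation of at most four geodesics. Call their endpoints \emph{corners}. Cutting the arcs of $D$ at the corners gives the \emph{segments} of $D$. A face is \emph{ordinary} if it is flat and no corner lies in the interior of one of its exterior arcs. Otherwise it is \emph{exceptional}.

\begin{lemma}\label{lem:count}
There are at most $10$ exceptional faces, and together they have at most $58$ segments.
\end{lemma}

\begin{proof}
At most four faces have a corner in the interior of an exterior arc, and their curvatures sum to at most $12$. Any other exceptional face is neither a shell nor flat, so it has curvature at most $-1$. By \eqref{eq:euler} there are at most six of these.

A face $\Pi$ has at most $6-\kappa(\Pi)$ arcs, and the curvatures of the exceptional faces sum to at least $6$. So these faces have at most $6\cdot10-6=54$ arcs. Cutting at the corners adds at most four.
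\end{proof}

\section{Contraction in $Gr'(1/6)$--groups}

\begin{theorem}\label{thm:main}
Let $\alpha$ be a geodesic in $X$.
\begin{enumerate}
\item If $\alpha$ is $(\rho_1,\rho_2)$--contracting, then it is locally $(\rho_1,\rho_2)$--contracting.
\item If $\alpha$ is locally $(\rho_1,\rho_2)$--contracting, then it is $(\rho_1',\rho_2')$--contracting for functions $\rho_1',\rho_2'$ that depend only on $\rho_1,\rho_2$.
\item If $\rho_1(r)\ge r/2$ in \textup{(2)}, then one can take
\[\rho_1'(r)=\inf_{s\ge0}\bigl(\rho_1(s)+|r-s|\bigr),\qquad\rho_2'(r)=15000\,\rho_2(4r).\]
Here $\rho_1'(r)\ge r/2$, and $\rho_1'=\rho_1$ if $\rho_1$ is $1$--Lipschitz.
\end{enumerate}
\end{theorem}

\subsection{Projections in embedded components}

\begin{lemma}\label{lem:agree}
If an embedded component $\Theta$ meets $\alpha$, then $\pi(x)\subset\Theta$ for all $x\in\Theta$.
\end{lemma}

\begin{proof}
Suppose that $v\in\pi(x)$ is not in $\Theta$. After moving $x$ towards $v$, we may assume that $\delta:=[x,v]$ meets $\Theta$ only in $x$. Let $a$ be the shortest subpath of $\alpha$ from $v$ to $\Theta$, and let $w$ be its endpoint in $\Theta$. Close up $\delta a$ with a simple path in $\Theta$, and fill the resulting simple cycle with a diagram.

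Among the simple paths from $w$ to $x$ in this diagram that map into $\Theta$, choose $q$ so that the subdiagram $D$ bounded by $\delta aq$ has as few faces as possible. No face of $D$ with an edge on $q$ has its boundary in $\Theta$, since otherwise we could reroute $q$ along that boundary. These faces therefore lie in other embedded components, and the paths they share with $q$ are pieces.

Glue an unlabelled face $\Omega$ to $D$ along $q$, leaving one exterior arc of $\Omega$ free. In the new disc $\kappa(\Omega)\le3$. Every other face has pieces as its interior arcs and has its exterior arcs in $\delta a$. Such a face can be a shell only if $v$ lies in the interior of its exterior arc, so at most one of them is. By \eqref{eq:euler} this shell $\Pi$ exists and has curvature $3$. It therefore has a single interior arc $p$.

The arc $p$ joins a point $z\in\delta$ to $\alpha$. So the part of $\partial\Pi$ on $\delta$ has length $d(z,v)=h(z)\le|p|<|\partial\Pi|/6$. The part on $a$ is geodesic, and has length at most $|\partial\Pi|/2$. These two parts and $p$ make up $\partial\Pi$, but their lengths sum to less than $\frac56|\partial\Pi|$. This is a contradiction.
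\end{proof}

By Lemmas~\ref{lem:convex} and~\ref{lem:agree}, heights and projections of points of $\Theta$ are the same in $\Theta$ as in $X$. Thus local $(\rho_1,\rho_2)$--contraction says exactly that, for $u,v$ in a common embedded component meeting $\alpha$,
\begin{equation}\label{eq:local}
d(u,v)\le\rho_1(h(u))\quad\Longrightarrow\quad d_\alpha(u,v)\le\rho_2(h(u)).
\end{equation}

\begin{lemma}\label{lem:piece}
Suppose that \eqref{eq:local} holds with $\rho_1(r)\ge r/2$. Let $p$ be a simple path in an embedded component $\Theta$ meeting $\alpha$. If $p$ is a piece, its interior misses $\alpha$, and $h\le R$ on $p$, then $\diam\pi(p)\le2\rho_2(R)$.
\end{lemma}

\begin{proof}
Given $u',v'\in\pi(p)$, choose $u,v\in p$ with $u'\in\pi(u)$ and $v'\in\pi(v)$ so that the subpath $p'$ between them is as short as possible. If $u=v$, apply \eqref{eq:local}.

Otherwise, by minimality, $[u,u']$ and $[v',v]$ meet $p'$ only in $u$ and $v$, respectively. Join $u'$ to $v'$ along $\alpha$. The path $[u,u'][u',v'][v',v]$ lies in $\Theta$, by Lemmas~\ref{lem:convex} and~\ref{lem:agree}, and it avoids the interior of $p'$. So it contains a path that closes $p'$ up to a simple cycle. Since $p'$ is a piece,
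\[5|p'|<h(u)+d(u',v')+h(v)\le2h(u)+2h(v)+|p'|.\]
Hence $|p'|<h(u)/2+h(v)/2$, and some $z\in p'$ is within $h(u)/2$ of $u$ and within $h(v)/2$ of $v$. By \eqref{eq:local}, $d(u',v')\le d_\alpha(u,z)+d_\alpha(v,z)\le2\rho_2(R)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proposition}\label{prop:main}
Let $\alpha$ be locally $(\rho_1,\rho_2)$--contracting, where $\rho_1$ is $1$--Lipschitz and $\rho_1(r)\ge r/2$. If $d(x,y)\le\rho_1(h(x))$, $x'\in\pi(x)$, and $y'\in\pi(y)$, then
\[d(x',y')\le7500\,\rho_2(4h(x)).\]
\end{proposition}

\begin{proof}
Put $r:=h(x)$ and $B:=\rho_2(4r)$. Assume $x'\ne y'$, and let $a$ be the subpath of $\alpha$ between these points. Since $d(x,y)\le r$, the path $[x',x][x,y][y,y']$ has length at most $4r$, stays at height at most $2r$, and meets $\alpha$ only in $x'$ and $y'$. Deleting loops leaves a simple path $\sigma$ from $x'$ to $y'$ made of at most three \emph{legs}, each a subpath of one of the three geodesics. We use three properties of $\sigma$.
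\begin{enumerate}
\item[(a)] Every subpath $[u,v]$ of a leg has length at most $\max\{h(u),h(v)\}$.
\item[(b)] If such a subpath lies in an embedded component meeting $\alpha$, then $d_\alpha(u,v)\le B$.
\item[(c)] Every $z\in\sigma$ is within $3h(z)$ of $\{x',y'\}$.
\end{enumerate}
On $[x',x]$ and $[y,y']$, properties (a) and (c) are clear. For (b), if $u$ is the higher endpoint then $\pi(v)\subset\pi(u)$, and \eqref{eq:local} applies to the pair $(u,u)$. For $z\in[x,y]$, the Lipschitz condition gives
\[d(z,y)\le\rho_1(r)-d(x,z)\le\rho_1(h(z))\le h(z).\]
Applied to the endpoint of $[u,v]$ nearer to $x$, this gives (a) and, by \eqref{eq:local}, also (b). It gives (c) because $d(z,y')\le d(z,y)+h(y)\le3h(z)$.

Fill the simple cycle $a\cup\sigma$ with a diagram $D$. Its corners are $x'$, $y'$, and the junctions of the legs. By Lemma~\ref{lem:size}, every face has perimeter at most $8r$.

\medskip\noindent\emph{Step 1: If a face $\Pi$ has $n$ segments, then each of its segments $b$ on $a$ has length at most $2(n-1)B$.}

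The cycle $\partial\Pi$ lies in an embedded component meeting $\alpha$, at height at most $4r$. The rest of this simple cycle joins the ends of $b$ and avoids the interior of $b$. It therefore has a subpath whose endpoints lie on $\alpha$ on opposite sides of $b$, and whose interior misses $\alpha$. This subpath is a concatenation of at most $n-1$ paths, each a piece or a subpath of a leg. By Lemma~\ref{lem:piece} and (b), the endpoints of each have $d_\alpha\le2B$. The triangle inequality gives the claim.

If $D$ is a single face, the same argument shows $|a|\le6B$. So assume that $D$ has at least two faces.

\medskip\noindent\emph{Step 2: Ordinary faces along $a$ are small.}

Call a face \emph{low} if it is ordinary and has an arc on $a$. By Step~1 this arc has length at most $8B$. The other arcs are four pieces, or two pieces and a geodesic, so they make up less than $5/6$ of the perimeter. The perimeter is therefore less than $48B$. Consequently,
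\begin{equation}\label{eq:low}
\text{$h<24B$ on a low face, and its interior arcs have length less than $8B$.}
\end{equation}

\medskip\noindent\emph{Step 3: Let $q$ be an arc of a low face that lies either on $\sigma$ or on an ordinary face $F$ that is not low. Then every point of $q$ is within $208B$ of $\{x',y'\}$.}

By (c), it is enough to find, within $40B$ of each point of $q$, a point $z\in\sigma$ with $h(z)\le56B$. If $q$ lies on $\sigma$ or has an endpoint on $\sigma$, this is immediate from \eqref{eq:low}.

Otherwise $q$ meets no exterior arc of $F$, since these all lie on $\sigma$. As $F$ is flat, its boundary must read $g\,p_1\,q\,p_2\,p_3$ in one of the two directions, where $g$ lies in a leg and the $p_j$ are pieces. Put $\ell:=|\partial F|$. Each end of $g$ is joined to $q$ by at most two pieces, so (a) and \eqref{eq:low} give $|g|<24B+\ell/3$. Thus
\[\ell<(24B+\ell/3)+8B+\ell/2,\]
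and $|p_1|<\ell/6<32B$. Take for $z$ the common endpoint of $g$ and $p_1$.

\medskip\noindent\emph{Step 4: The walk over the low faces.}

Add the path $a$ and the boundaries of all low faces as $1$--chains of $D$ modulo $2$. The sum has boundary $x'+y'$, so its support contains a simple path $\beta$ from $x'$ to $y'$. Each segment of $\beta$ is of one of two kinds.
\begin{itemize}
\item It lies on $a$ and on no low face. Then it belongs to an exceptional face, and by Step~1 and Lemma~\ref{lem:count} it has length at most $114B$.
\item It is not on $a$ and lies on exactly one low face. Then either Step~3 applies to it, or it is shared with an exceptional face and has length less than $8B$.
\end{itemize}
So the points of $\beta$ farther than $208B$ from $\{x',y'\}$ all lie on segments of exceptional faces of length at most $114B$. There are at most $58$ of these, and therefore
\[d(x',y')\le2\cdot208B+58\cdot114B\le7500B.\qedhere\]
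\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from the reformulation \eqref{eq:local}.

In (3), the function $\rho_1'$ is the largest $1$--Lipschitz function below $\rho_1$. It is non-decreasing and at least $r/2$, so $\alpha$ is locally $(\rho_1',\rho_2)$--contracting. Let $d(x,y)\le\rho_1'(h(x))$ and fix $x'\in\pi(x)$. Proposition~\ref{prop:main}, applied to the pairs $(x,y)$ and $(x,x)$, puts $\pi(x)\cup\pi(y)$ within $7500\,\rho_2(4h(x))$ of $x'$. This proves (3).

For (2), it now suffices to show that $\alpha$ is locally $(r/2,\rho)$--contracting for a function $\rho$ determined by $\rho_1$ and $\rho_2$. This is a general metric fact (compare \cite[Theorem~1.4]{ACGH17}), and we include the argument. Put $\epsilon(s):=\sup_{t\ge s/2}\rho_2(t)/\rho_1(t)$ if $\rho_1(s/2)>0$, and $\epsilon(s):=\infty$ otherwise. Then $\epsilon(s)\to0$ as $s\to\infty$.

Let $u,v$ lie in an embedded component meeting $\alpha$, with $s:=h(u)$ and $d(u,v)\le s/2$. Heights on $[u,v]$ lie between $s/2$ and $3s/2$, so $d_\alpha(u,v)\le3s$. If $\epsilon(s)$ is finite, travel from $u$ to $v$ in steps, moving from $z$ a distance $\rho_1(h(z))$, or less in the last step. The numbers $\rho_1(h(z))$ so used sum to at most $s/2+3s/2$. By \eqref{eq:local}, $d_\alpha(u,v)\le2s\epsilon(s)$. We can therefore take
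\[\rho(r):=\sup_{s\le r}\;s\cdot\min\{3,2\epsilon(s)\},\]
which is non-decreasing and satisfies $\rho(r)/r\to0$.
\end{proof}

\subsection{First applications of Theorem~\ref{thm:main}}
Taking $\rho_1(r)=r$ and $\rho_1(r)=r/2$ in parts (1) and (3) gives the remaining assertions of \cite[Theorem~4.1]{ACGH}.

\begin{corollary}
A geodesic in $X$ is strongly, semi-strongly, or sublinearly contracting if and only if its intersections with the embedded components that it meets have the same property in those components, with one function $\rho_2$ serving for all of them.
\end{corollary}

\begin{remark}\label{rem:lambda}
If $r/2\le\rho_1(r)\le\lambda r$ with $\lambda<1$, then one can take $\rho_1'=\rho_1$ and $\rho_2'\asymp\rho_2$ even when $\rho_1$ is not $1$--Lipschitz. Indeed, let $r=h(x)$ and $d(x,y)\le\lambda r$. Heights on $[x,y]$ lie between $(1-\lambda)r$ and $2r$. Cut $[x,y]$ into $\lceil2/(1-\lambda)\rceil$ subpaths of length at most $(1-\lambda)r/2$, and apply part (3) to each.
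\end{remark}

\subsection{The Lipschitz condition}
The following example plays no part in the proof. It shows that the clause of \cite{ACGH} discussed in the introduction fails for general $\rho_1$. The graph is modelled on \cite[Example~3.2]{ACGH17}.

\begin{example}\label{ex:comb}
We construct $\Gamma$, labelled by a finite set, a geodesic $\alpha$ in $X$, and a function $\rho_1\ge r/2$ such that $\alpha$ is locally $(\rho_1,1)$--contracting but is not $(\rho_1,\rho_2')$--contracting for any bounded $\rho_2'$.

\smallskip\noindent\emph{The graph.}
Start with a line $\alpha$ with vertices $v_k$, $k\in\mathbb Z$, and fix a large $k_0$. For each non-square $k\ge k_0$, attach a \emph{tooth}: a path of length $10^k$ from $v_k$ to a new vertex $z_k$. Whenever $z_k$ and $z_{k+1}$ both exist, join them by a \emph{bridge} of length $9\cdot10^k+1$.

In the resulting graph $\Gamma$ the line $\alpha$ is geodesic, $h(z_k)=10^k$, and $\pi(z_k)=\{v_k\}$. Off $\alpha$, the projection is locally constant except at one point of each bridge. On the bridge from $z_k$ to $z_{k+1}$, that point has height $10^{k+1}+1/2$ and projection $\{v_k,v_{k+1}\}$.

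\smallskip\noindent\emph{The labelling.}
Label $\alpha$ by the powers of a letter $\mathsf a$. Cut the infinite word $\mathsf b\mathsf c\mathsf b^2\mathsf c\mathsf b^3\mathsf c\cdots$ into consecutive subwords and write them along the teeth, in order. Do the same for the bridges, with two new letters. Let $\mathsf t$ be a sixth generator, which labels no edge.

A subword containing two letters $\mathsf c$ occurs only once. So a piece inside the tooth or bridge of index $k$ has length $O(10^{k/2})$, and for large $k_0$ no whole tooth or bridge is a piece. A simple cycle consists of two teeth of indices $j<k$, the bridges between them, and $k-j$ edges of $\alpha$. It is longer than $10^k$, while a piece in it has length $O(10^{k/2})$. Thus $\Gamma$ is $Gr'(1/6)$--labelled if $k_0$ is large. Identify $\Gamma$ with an embedded component in $X$.

\smallskip\noindent\emph{Local contraction.}
Put $r_n:=10^{n^2}$, and let $\rho_1(r)$ be the maximum of $r/2$ and all $r_n\le r$. Let $u\in\Gamma$ have height $s>0$.

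If $s\in[r_n,2r_n]$ for some $n$, then $u$ lies on a tooth of length at least $10r_n$, because there is no tooth of index $n^2$. The ball of radius $s$ about $u$ in $\Gamma$ then projects to one point. Otherwise $\rho_1(s)=s/2$. A geodesic of length at most $s/2$ from $u$ stays between heights $s/2$ and $3s/2$, so it meets at most one point where the projection changes. Hence $\alpha$ is $(\rho_1,1)$--contracting in $\Gamma$.

An embedded component that shares an edge with $\alpha$ contains $\alpha$ as its own $\mathsf a$--line. Any other meets $\alpha$ in at most one point, by convexity. So $\alpha$ is locally $(\rho_1,1)$--contracting.

\smallskip\noindent\emph{Failure in $X$.}
For large $n$, put $z:=z_{n^2-1}$ and $y:=z_{(n-1)^2+1}$. The bridges between these points show that $d(z,y)\le h(z)$. Let $x$ be the end of the path from $z$ labelled $\mathsf t^{\,r_n-h(z)}$. Since $\mathsf t$ generates a free factor, every $\mathsf t$--edge separates $X$. So $h(x)=r_n$ and $\pi(x)=\pi(z)$. Now $d(x,y)\le r_n=\rho_1(h(x))$, while $d_\alpha(x,y)=2n-3$ is unbounded.
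\end{example}

\end{document}
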